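# Uniqueness, collapse threshold and soft mode of dipolar Bose-Einstein condensates in triaxial traps in the Thomas-Fermi regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Thomas-Fermi dipolar condensate is stable against scaling fluctuations, and how this stability is lost. The analysis covers every harmonic trap with one axis along the dipoles, and both signs of the contact and dipolar couplings. We prove that there is exactly one stable ellipsoidal solution when the contact coupling $g$ exceeds a single critical value $g_c$, and none otherwise. At $g_c$ the solution ends in a nondegenerate fold, where one quadrupole frequency vanishes as $(g-g_c)^{1/4}$ and all scissors and monopole frequencies stay positive. The two critical trap ratios known numerically for cylindrical traps extend to analytic functions of the trap ellipticity, with algebraic limiting values. In strongly elliptical traps the soft mode can change its pattern, so that tighter transverse confinement stabilizes the cloud. We also show that a cubic mode is always unstable before $g_c$ is reached.

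## I. Introduction

Condensates of strongly magnetic atoms [1, 2] are subject to a force that is partly attractive and partly repulsive. Their stability therefore depends on the shape of the trap [3], and their collapse is anisotropic [4]. For dipoles along $z$, the pseudo-potential $U$ has the Fourier transform

$$
\tilde U(\mathbf k)=g+C_{\rm dd}\left(\hat k_z^2-\tfrac13\right)=C_{\rm dd}(\hat k_z^2-\tau),\qquad \tau=\frac13-\frac{g}{C_{\rm dd}} . \tag{1}
$$

The usual ratio of couplings is $\varepsilon_{\rm dd}=C_{\rm dd}/3g$. Both $g$ and $C_{\rm dd}$ can be given either sign [3, 5]. The function $\tilde U$ changes sign when $0<\tau<1$, that is, when $\varepsilon_{\rm dd}$ lies outside $[-1/2,1]$.

In the Thomas-Fermi (TF) regime a harmonically trapped condensate has exact parabolic static solutions [6, 7]. For cylindrical traps, numerical solution of the static equations shows a stable branch merging with an unstable one, and a critical trap ratio $5.17$ above which the stable branch survives as $\varepsilon_{\rm dd}\to\infty$ [7, 8]. Collapse was linked to a soft quadrupole mode in Ref. [9].

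The closest earlier work is that of van Bijnen, Parker, Kokkelmans, Martin and O'Dell [10]. They computed static solutions and excitations for all signs of the couplings and found a second critical ratio, $0.19$. In every case they computed, including several triaxial traps, a quadrupole mode was responsible for global collapse. Triaxial TF clouds have also been studied with tilted dipoles [11] and with quantum fluctuations [12]. When zero-point energy is included, collapse can occur through a tangent bifurcation [13], but pitchfork bifurcations and angular rotons also appear [14]. Uniqueness of ellipsoidal minimizers has been proved for related anisotropic kernels whose Fourier transform is nonnegative [15]. That condition makes the energy convex, and it fails throughout the metastable regime.

To our knowledge, it has not been shown that the metastable solution is unique, that it has a single threshold, or that a scissors mode or a second quadrupole mode cannot cause its collapse. We settle these questions for arbitrary trap frequencies. As in Refs. [7, 10], stability refers to scaling fluctuations, in which we include rotations of the ellipsoid. For fixed $C_{\rm dd}\neq0$ we prove the following.

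1. There is a number $g_c$ such that exactly one stable solution exists for $g>g_c$ and none for $g\le g_c$.
2. At $g_c$ this solution ends in a nondegenerate fold. Exactly one of the six second-order modes softens, and it is a quadrupole mode.
3. The threshold is analytic in the trap frequencies and strictly monotonic in $\omega_z$. For each ellipticity and each sign of $C_{\rm dd}$ it changes sign at exactly one trap ratio.
4. The soft mode need not have the pattern found in Ref. [10], and it is always preceded by an unstable mode of third order.

Section II treats the static solutions. Section III puts the excitation problem in an explicit form, which Section IV applies at the threshold. Section V concerns the critical trap ratios, and Section VI concludes. Three appendices contain bounds on the aspect ratios, the analysis of the zero mode, and the exclusion of tilted clouds.

## II. Static solutions

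### A. Methodology for obtaining static solutions

The trap is $V=\frac m2\sum_i\omega_i^2r_i^2$, with $\omega_{x,y}^2=(1\pm\epsilon)\omega_\perp^2$, $|\epsilon|<1$, and $\gamma=\omega_z/\omega_\perp$. Consider $N$ atoms with density

$$
n(\mathbf r)=n_0\,(1-\mathbf r^TM^{-1}\mathbf r)_+,\qquad n_0=\frac{15ND}{8\pi},\qquad D=(\det M)^{-1/2},
$$

where $M$ is a positive definite matrix. The profile is a static solution if $V+U*n$ is constant inside the cloud.

The Fourier transform of $n$ depends only on $\mathbf k^TM\mathbf k$. Performing the radial integral in the interaction energy gives

$$
E=\frac{Nm}{14}\Big[\sum_i\omega_i^2M_{ii}+\Lambda F(M)\Big],\qquad
F=\eta\,\big\langle(\hat k_z^2-\tau)(\hat{\mathbf k}^TM\hat{\mathbf k})^{-3/2}\big\rangle . \tag{2}
$$

Here $\langle\cdot\rangle$ is the average over the unit sphere, $\eta=\operatorname{sgn}C_{\rm dd}$, and $\Lambda=15N|C_{\rm dd}|/2\pi m$.

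Inside the cloud, $V+U*n$ is a constant plus a quadratic form $\mathbf r^TK\mathbf r$ [7, 16], so $\delta E=\frac N7\operatorname{tr}(K\,\delta M)$. The static solutions are therefore the critical points of $E(M)$. We call one *stable* if the Hessian of $E$ is positive definite. Appendix C shows that every stable solution has $M=\operatorname{diag}(R_x^2,R_y^2,R_z^2)$, so we take $M$ of this form. We call such a solution *marginal* if its Hessian is positive semidefinite and singular.

Let $\kappa_{x,y}=R_{x,y}/R_z$, $a=\kappa_x^{-2}$ and $b=\kappa_y^{-2}$. Substitute $k_i=\xi_i/R_i$, write $(X_x,X_y,X_z)=(X,Y,Z)=(\xi_x^2,\xi_y^2,\xi_z^2)$, and define

$$
q=aX+bY+Z,\qquad \sigma=Z/q,\qquad w=\eta(\sigma-\tau).
$$

Describe a deformation $\delta M=M^{1/2}BM^{1/2}$ by the quadratic form $h=\boldsymbol\xi^TB\boldsymbol\xi$. The change of variables gives

$$
F(M+t\,\delta M)=D\,\big\langle w\,(1+th)^{-3/2}\big\rangle . \tag{3}
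$$

We introduce the weighted means $\sigma_i=\langle\sigma X_i\rangle/\langle X_i\rangle$ and $\sigma_{ij}=\langle\sigma X_iX_j\rangle/\langle X_iX_j\rangle$, and set

$$
W_i=\eta(\sigma_i-\tau),\qquad
H_{ij}=15\langle wX_iX_j\rangle=\eta(1+2\delta_{ij})(\sigma_{ij}-\tau). \tag{4}
$$

Since $X+Y+Z=1$ on the sphere, $\sum_jH_{ij}=5W_i$. From Eq. (3),

$$
\frac{\partial F}{\partial R_i^2}=-\frac{DW_i}{2R_i^2},\qquad
\frac{\partial^2F}{\partial R_i^2\,\partial R_j^2}=\frac{DH_{ij}}{4R_i^2R_j^2}. \tag{5}
$$

The static equations are $\omega_i^2R_i^2=\frac12\Lambda DW_i$. One of them fixes the size of the cloud, and the other two read

$$
\omega_x^2:\omega_y^2:\omega_z^2=aW_x:bW_y:W_z . \tag{6}
$$

To evaluate the means, replace the spherical averages by Gaussian averages and use $1/q=\frac12\int_0^\infty e^{-sq/2}ds$. With

$$
c_x=\frac1{1+as},\quad c_y=\frac1{1+bs},\quad c_z=\frac1{1+s},\qquad
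I[\varphi]=\frac12\int_0^\infty\varphi\,c_x^{1/2}c_y^{1/2}c_z^{3/2}\,ds,
$$

one obtains, for $i,j\in\{x,y\}$,

$$
\sigma_i=I[c_i],\quad \sigma_z=3I[c_z],\quad
\sigma_{ij}=I[c_ic_j],\quad \sigma_{iz}=3I[c_ic_z],\quad \sigma_{zz}=5I[c_z^2]. \tag{7}
$$

These are the usual index integrals of an ellipsoid [16], normalized differently.

### B. Stability against scaling fluctuations

By Eq. (3) the Hessian is a positive multiple of $\langle wh^2\rangle$. Reflection symmetry splits it into four blocks. The changes of radii, $h=\sum_ih_iX_i$ with $h_i=\delta R_i^2/R_i^2$, are governed by the $3\times3$ matrix $H$. Each scissors deformation $h=\xi_i\xi_j$ is governed by the single entry $H_{ij}$.

Because $0<c_i<1$, Eq. (7) gives $\sigma_{xx},\sigma_{xy}<\sigma_x$ and $\sigma_{xz},\sigma_{yz}<\sigma_z$. The row sums

$$
5\sigma_x=3\sigma_{xx}+\sigma_{xy}+\sigma_{xz},\qquad 5\sigma_z=\sigma_{xz}+\sigma_{yz}+3\sigma_{zz}
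$$

then yield the ordering

$$
\sigma_{xx},\ \sigma_{xy}<\sigma_x<\sigma_{xz}<\sigma_z<\sigma_{zz}, \tag{8}
$$

and likewise with $x\leftrightarrow y$. If $a\ge b$, we also have $\sigma_{xx}\le\sigma_{xy}\le\sigma_{yy}$.

It follows that **if $H$ is positive semidefinite, then all $H_{ij}$ and $W_i$ are strictly positive.** Indeed, take $a\ge b$. For $\eta=+1$, semidefiniteness requires $\tau\le\sigma_{xx}$. Equality would give $H_{xx}=0<H_{xz}$, which is impossible. So $\tau$ lies below all the means. For $\eta=-1$ the same argument gives $\tau>\sigma_{zz}$, so $\tau$ lies above all the means.

Stability is thus decided by $H$ alone. Let $\lambda_{\min}(a,b)$ and $\lambda_{\max}(a,b)$ be the extreme values of $\langle\sigma h^2\rangle/\langle h^2\rangle$ over $h=\sum_ih_iX_i$. They lie in $(0,1)$, and a shape is stable exactly when

$$
\tau<\lambda_{\min}\quad(C_{\rm dd}>0),\qquad \tau>\lambda_{\max}\quad(C_{\rm dd}<0). \tag{9}
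$$

### C. Uniqueness of the stable solution

*Case $C_{\rm dd}>0$.* At each point of the sphere,

$$
\sigma=Z\,\big(X/\kappa_x^2+Y/\kappa_y^2+Z\big)^{-1}
$$

is $Z$ times a weighted harmonic mean of $\kappa_x^2$, $\kappa_y^2$ and $1$. It is therefore concave in $(\kappa_x^2,\kappa_y^2)$. So is $\lambda_{\min}$, being a minimum of concave functions. The region (9) is consequently a convex cone in the variables $R_i^2$. The energy is strictly convex on this cone and has at most one critical point there.

*Case $C_{\rm dd}<0$.* Since $\sigma$ increases with $\kappa_x$ and $\kappa_y$, a stable shape remains stable when either aspect ratio is reduced. Suppose that there are two stable solutions, with aspect ratios $(\kappa_x,\kappa_y)$ and $(\kappa_x',\kappa_y')$.

Assume first that $\kappa_x\le\kappa_x'$ and $\kappa_y\le\kappa_y'$. On the segment joining the two matrices $M$, each $\kappa_i^2$ is a ratio of linear functions and hence monotonic. The whole segment is then stable, so $E$ is strictly convex along it. This is a contradiction.

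The remaining possibility, up to relabeling, is $\kappa_x<\kappa_x'$ and $\kappa_y>\kappa_y'$. The path

$$
(\kappa_x,\kappa_y)\to(\kappa_x,\kappa_y')\to(\kappa_x',\kappa_y')
$$

lies in the stable region. There, Eq. (8) and the row sums give

$$
H_{xx}>3W_x,\qquad H_{xy}+H_{xz}<2W_x, \tag{10}
$$

and likewise with $x\leftrightarrow y$. By Eq. (5), the ratio $\varrho=aW_x/bW_y$ obeys

$$
\frac{\partial\ln\varrho}{\partial\ln\kappa_x^2}=-\frac12\left(\frac{H_{xx}}{W_x}-\frac{H_{xy}}{W_y}\right)<-\frac12 ,
\qquad \frac{\partial\ln\varrho}{\partial\ln\kappa_y^2}>\frac12 .
$$

So $\varrho$ decreases strictly on both legs of the path. But Eq. (6) requires $\varrho=\omega_x^2/\omega_y^2$ at both ends. This proves uniqueness.

### D. The collapse threshold

We use two facts proved in the appendices. First, in a given trap the aspect ratios of all stable and marginal solutions are bounded away from $0$ and $\infty$, uniformly in $g$ (Appendix A). Second, the null space of a marginal solution is one-dimensional, and its generator can be normalized so that (Appendix B)

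$$
\langle h\rangle>0,\qquad \langle wh^3\rangle<0,\qquad \eta h_z<0 . \tag{11}
$$

Consider a marginal solution at $g=g_*$. Changing $g$ adds the constant $(g-g_*)/|C_{\rm dd}|$ to $w$. The implicit function theorem eliminates the five directions in which the Hessian is positive. By Eq. (3), the amplitude $t$ along $h$ then satisfies

$$
\frac{35}{8}\langle wh^3\rangle\,t^2+\langle h\rangle\,\frac{g-g_*}{|C_{\rm dd}|}
=O\big(|t|^3+|t(g-g_*)|+(g-g_*)^2\big). \tag{12}
$$

By Eq. (11), there are two nearby solutions for $g>g_*$ and none for $g<g_*$. The one with $t>0$ is stable, and the other is a saddle. Thus every marginal solution is a nondegenerate fold, and all folds open toward larger $g$.

Let $\mathcal G$ be the set of $g$ for which a stable solution exists. It is open. It contains all large $g$, because after rescaling the problem is then a small perturbation of the $s$-wave one. It is bounded below, by Eq. (9).

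Suppose that a component of $\mathcal G$ had a finite upper end $g_*$. By the bounds on the aspect ratios, a sequence of stable solutions with $g\uparrow g_*$ would converge to a marginal solution. Equation (12) forbids this. Hence

$$
\mathcal G=(g_c,\infty),\qquad g_c=C_{\rm dd}\left(\tfrac13-\tau_c\right).
$$

The same compactness argument gives a marginal solution at $g_c$, so $0<\tau_c<1$. There is no other marginal solution, since its stable branch would violate either uniqueness or the definition of $g_c$. This proves statement 1 and the first part of statement 2.

## III. Calculation of the excitation spectrum

Small oscillations obey $m\,\partial_t^2\delta n=\nabla\cdot[n\nabla(U*\delta n)]$ inside the cloud. References [10, 17] solve this equation with a polynomial ansatz. We need a form of that method in which the signs of the squared frequencies can be read off. It uses a decomposition into orthogonal polynomials, like the one known for inertial waves in ellipsoids [18].

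In the coordinates $\rho_i=r_i/R_i$ the cloud is the unit ball, and

$$
\omega^2\delta n=\tfrac14\Lambda D\,\mathcal A\mathcal W\,\delta n,\qquad
\mathcal A=-\sum_iR_i^{-2}\,\partial_i(1-\rho^2)\partial_i .
$$

Here $\mathcal W$ is the Fourier multiplier $w(\boldsymbol\xi)$ restricted to the ball.

Let $\mathcal V_\nu$ be the polynomials of degree $\nu$ that are orthogonal on the ball to all polynomials of lower degree. A basis consists of the Zernike polynomials $\rho^lP_p^{(0,l+1/2)}(2\rho^2-1)\,\mathcal Y_l(\hat{\boldsymbol\rho})$, where $l+2p=\nu$ and $\mathcal Y_l$ is a spherical harmonic. Their Fourier transforms are $4\pi(-i)^\nu\xi^{-1}j_{\nu+1}(\xi)\,\mathcal Y_l(\hat{\boldsymbol\xi})$ [19]. Up to a constant, an element of $\mathcal V_\nu$ therefore has the transform

$$
\xi^{-\nu-1}j_{\nu+1}(\xi)\,f(\boldsymbol\xi),\qquad f\in\mathcal H_\nu ,
$$

where $\mathcal H_\nu$ is the space of homogeneous polynomials of degree $\nu$.

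For even $\nu-\nu'$ one has $\int_0^\infty j_{\nu+1}j_{\nu'+1}\,d\xi=\pi\delta_{\nu\nu'}/(4\nu+6)$ [20]. For odd $\nu-\nu'$ the angular integral vanishes, because $w$ is even. So $\mathcal W$ preserves each $\mathcal V_\nu$. It acts as $f\mapsto\Pi_\nu(wf)$, where $\Pi_\nu$ is the orthogonal projection onto $\mathcal H_\nu$ on the sphere.

In Fourier space $\mathcal A=\sum_iR_i^{-2}\xi_i(1+\nabla^2)\xi_i$. For $P\in\mathcal H_l$, Bessel's equation gives $(1+\nabla^2)(\xi^{-l}j_lP)=\xi^{-l}j_l\nabla^2P$. The modes of degree $\nu$ therefore satisfy

$$
\omega^2f=\frac{\Lambda D}{4R_z^2}\,\nabla\cdot\big[q\,\nabla\,\Pi_\nu(wf)\big],\qquad f\in\mathcal H_\nu . \tag{13}
$$

For $\nu\ge1$, $\mathcal A$ is positive definite on $\mathcal V_\nu$, so $\mathcal A\mathcal W$ is similar to the symmetric operator $\mathcal A^{1/2}\mathcal W\mathcal A^{1/2}$. All $\omega^2$ are thus real, and the polynomial modes are complete. By Sylvester's law of inertia, the number of unstable modes of degree $\nu$ equals the number of negative eigenvalues of the form $\langle wf^2\rangle$ on $\mathcal H_\nu$.

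## IV. Excitations at the collapse threshold

### A. Monopole, quadrupole and scissors modes

For $\nu=2$, $f$ is the deformation $h$ of Section II, and Eq. (13) becomes

$$
\omega^2h_i=\frac{\Lambda D}{2R_i^2}\sum_jH_{ij}h_j,\qquad
\omega_{Sc_{ij}}^2=\frac{\Lambda D}{2}\left(\frac1{R_i^2}+\frac1{R_j^2}\right)H_{ij}. \tag{14}
$$

All $H_{ij}$ are positive up to and including the threshold, so no scissors frequency vanishes. By the Perron-Frobenius theorem, the highest of the other three modes has all $h_i$ of one sign. It is the monopole, and its frequency is positive. The remaining two modes are orthogonal to it with weights $R_i^2$. They therefore have components of both signs and are quadrupole modes.

Since the null space is one-dimensional, exactly one of these softens. To first order in $t$, Eqs. (3) and (14) give

$$
\omega^2=\frac{105}{4}\,\frac{\Lambda D\,|\langle wh^3\rangle|\,t}{\sum_iR_i^2h_i^2}.
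$$

Together with Eq. (12), this yields

$$
\omega^4\simeq\frac{315}{2}\,
\frac{(\Lambda D)^2\,\langle h\rangle\,|\langle wh^3\rangle|}{\big(\sum_iR_i^2h_i^2\big)^2}\;
\frac{g-g_c}{|C_{\rm dd}|},
$$

with the coefficient evaluated at $g_c$. This completes statement 2.

In a cylindrical trap, uniqueness gives $a=b$. A simple null vector with $h_z\ne0$ must then have $h_x=h_y$. In the notation of Ref. [10], the soft mode is $Q_1^{xy}$ and never $Q_2$.

### B. Change in the pattern of the soft mode

In the triaxial examples of Ref. [10] the soft mode is again $Q_1^{xy}$, with the two transverse radii moving in phase. This does not hold in general.

Every shape $(a,b)$ is marginal for some trap: set $\tau$ equal to the bound in Eq. (9) and read off the trap from Eq. (6). Take $C_{\rm dd}>0$, $b=1$ and $a$ large, and put $A=\sigma_{yy}$ and $A'=\sigma_{xy}$. Equation (7) gives

$$
\sigma_{yz}=3A,\qquad \sigma_{zz}=5A,\qquad \sigma_{xz}=3A'.
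$$

It also gives $a\sigma_{xx}\to1/3$ and $aA'\to1$ as $a\to\infty$. Hence, for large $a$,

$$
0<\tau<\sigma_{xx}<A'/2\le A/2 .
$$

The $y$ and $z$ rows of $Hh=0$ give

$$
\Delta\,h_y=(12A\tau-6AA'-2\tau^2)\,h_x,\qquad
\Delta\,h_z=(8A'\tau-6AA'-2\tau^2)\,h_x,
$$

where $\Delta=36A^2-48A\tau+8\tau^2>0$. Both brackets are negative.

The soft mode is therefore $Q_1^{yz}$: the cloud thins along $x$ while it spreads along both $y$ and $z$. Since $\sigma_z=3\sigma_y$ is of order $a^{-1/2}$, the corresponding traps have $\omega_y^2/\omega_z^2\to1/3$ and $\omega_x/\omega_z\to\infty$.

### C. Higher-order modes

Let $\ell_\nu$ be the minimum of $\langle wf^2\rangle/\langle f^2\rangle$ over $\mathcal H_\nu$. We claim that

$$
\ell_\nu\le0\quad\Longrightarrow\quad\ell_{\nu+1}<0 . \tag{15}
$$

Take $f\neq0$ in $\mathcal H_\nu$ with $\langle wf^2\rangle\le0$. Then $\sum_i\langle w(\xi_if)^2\rangle\le0$. If the form were semidefinite on $\mathcal H_{\nu+1}$, each $\xi_if$ would be a null vector. The function $wf$ would then be orthogonal to $\mathcal H_{\nu+2}$. But $qwf$ belongs to $\mathcal H_{\nu+2}$, so $\langle qw^2f^2\rangle=0$, a contradiction.

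There are now two cases on the stable branch.

- If $g>0$ and $-1/2\le\varepsilon_{\rm dd}\le1$, then $w>0$ almost everywhere. Every mode of every degree $\nu\ge1$ has $\omega^2>0$.
- Otherwise $w<0$ on an open set, and polynomial approximation gives $\ell_\nu<0$ for some $\nu$. By Eq. (15), the degrees containing an unstable mode are exactly those with $\nu\ge\nu_*$, for some finite $\nu_*\ge3$.

At $g_c$ we have $\ell_2=0$, so $\ell_3<0$. By continuity, $\nu_*=3$ on an interval above $g_c$. Reference [10] notes that higher modes can be unstable while the scaling modes are stable. We see that this happens in every trap, and already at third order. This completes statement 4.

## V. Critical trap ratios in non-cylindrically-symmetric systems

A nondegenerate fold persists analytically when parameters are varied. Since the marginal solution is unique, $g_c$ is an analytic function of the trap frequencies.

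Differentiate the static equations along the fold and project on $h$. The change in $M$ drops out, leaving $\sum_iR_i^2h_i\,\delta\omega_i^2=\frac32\Lambda D\langle h\rangle\,\delta g_c/|C_{\rm dd}|$. Equivalently,

$$
\frac{\partial g_c}{\partial\ln\omega_i^2}=|C_{\rm dd}|\,\frac{W_ih_i}{h_x+h_y+h_z}. \tag{16}
$$

Tightening the trap along an axis thus lowers the threshold exactly when the cloud expands along that axis as it collapses. For $C_{\rm dd}>0$, raising $\omega_y$ destabilizes a cylindrical cloud but stabilizes the clouds of Section IV B.

By Eqs. (11) and (16), $\partial\tau_c/\partial\gamma>0$ for both signs of $C_{\rm dd}$. Appendix A shows that, at fixed $\epsilon$, $\tau_c\to0$ as $\gamma\to0$ and $\tau_c\to1$ as $\gamma\to\infty$. So for each sign there is exactly one trap ratio $\gamma^\pm_{\rm crit}(\epsilon)$ at which $\tau_c=1/3$, that is, $g_c=0$. It is analytic in $\epsilon$.

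A stable solution with $g\le0$ therefore exists if and only if

$$
\gamma>\gamma^+_{\rm crit}(\epsilon)\quad(C_{\rm dd}>0),\qquad
\gamma<\gamma^-_{\rm crit}(\epsilon)\quad(C_{\rm dd}<0).
$$

This proves statement 3. The values at $\epsilon=0$ are the known ones, $5.17$ and $0.19$ [7, 10].

The limit $\epsilon\to1$ can be solved in closed form. The functions $\lambda_{\min}$ and $\lambda_{\max}$ extend continuously to $a,b\ge0$. They tend to $1$ at the origin and to $0$ at infinity. The marginal shapes with $\tau=1/3$ thus lie in a compact set that avoids the origin. On this set the $W_i$ remain positive, because $\sigma_{xx}<\sigma_x$ and $\sigma_z<\sigma_{zz}$ still hold at $b=0$. By Eq. (6), $\omega_y/\omega_x\to0$ then forces $b\to0$.

At $b=0$ the integrals (7) are elementary. With $u=1/(1+\sqrt a)$,

$$
\begin{aligned}
&\sigma_y=\sigma_{yy}=u,\qquad \sigma_x=\sigma_{xy}=u^2,\qquad \sigma_z=\sigma_{yz}=2u-u^2,\\
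&3\sigma_{xx}=u^2+2u^3,\qquad \sigma_{xz}=3u^2-2u^3,\qquad 3\sigma_{zz}=8u-7u^2+2u^3 .
\end{aligned}
$$

These give

$$
\det H=20\,\eta\,(u-\tau)\,\big[\tau^2-(3u-3u^2+2u^3)\,\tau+u^3\big].
$$

The square bracket equals $-2u^2(1-u)^2<0$ at $\tau=u$. Its two roots are therefore $\lambda_{\min}<u<\lambda_{\max}$. Setting $\tau=1/3$, and using Eq. (6) with $\omega_x^2=2\omega_\perp^2$, we find

$$
3u^3+9u^2-9u+1=0,\qquad
\gamma_{\rm crit}^2=\frac{2u^2}{(1-u)^2}\;\frac{6u-3u^2-1}{3u^2-1}.
$$

The cubic has two roots in $(0,1)$. The root $u\approx0.6820$ belongs to $C_{\rm dd}>0$, and $u\approx0.1283$ belongs to $C_{\rm dd}<0$. Hence

$$
\gamma^+_{\rm crit}(1^-)\approx6.28,\qquad \gamma^-_{\rm crit}(1^-)\approx0.113 .
$$

The second value is consistent with the observation in Ref. [10] that, at $\gamma=0.18$, ellipticity removes the stability at $\varepsilon_{\rm dd}\to-\infty$.

## VI. Conclusions

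For dipoles along a trap axis, the scaling stability of a TF condensate has the same structure in every harmonic trap and for all signs of the couplings. There is one stable solution, one threshold and one soft quadrupole mode. Bistability, re-entrant stability and collapse through a scissors mode are all excluded. The soft mode determines, through Eq. (16), how the threshold responds to each trap frequency, and its pattern can change in strongly elliptical traps.

The results concern parabolic solutions of the mean-field TF equations. Zero-point energy and quantum fluctuations are omitted, and they will affect which of the higher-order instabilities occur in a real gas. We have not counted the saddle points or proved that $\gamma^\pm_{\rm crit}$ is monotonic in $|\epsilon|$. Dipoles tilted away from the trap axes also remain to be treated.

## Appendix A: Bounds on the aspect ratios

Consider a stable or marginal solution, and label the axes so that $a\ge b$. Put

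$$
\theta_x=\frac{\omega_x^2}{\omega_z^2}=\frac{aW_x}{W_z},\qquad \theta_y=\frac{\omega_y^2}{\omega_z^2}=\frac{bW_y}{W_z}.
$$

*Case $\eta=+1$.* By Eq. (8), $W_x,W_y<W_z$, so $a>\theta_x$ and $b>\theta_y$. The ratio $W_x/W_z$ decreases with $\tau$, and $\tau<\sigma_{xx}$. Using $c_x\le c_y\le1$, we obtain

$$
\theta_x\ge a\,\frac{\sigma_x-\sigma_{xx}}{\sigma_z}\ge\Phi(a)\equiv
\frac{a\int_0^\infty c_x^2(1-c_x)\,c_z^{3/2}ds}{3\int_0^\infty c_x^{1/2}c_z^{5/2}ds}.
$$

The function $\Phi$ is positive and continuous. As $a\to\infty$ its numerator tends to $1/2$ and its denominator to $0$. So $a$ and $b$ are bounded above. The same inequalities show that $a\to\infty$ as $\gamma\to0$, and $a\to0$ as $\gamma\to\infty$.

*Case $\eta=-1$.* Now $a<\theta_x$ and $b<\theta_y$. The ratio $W_y/W_z$ decreases with $\tau$, and $\tau>\sigma_{zz}$. The row sums give

$$
\sigma_{zz}-\sigma_z=I[c_z(2-c_x-c_y)]\ge a\,I[s\,c_xc_z].
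$$

For $a\le a_0$, the last integral is bounded below by a positive constant $1/C(a_0)$. Hence

$$
\theta_y\le b\,\frac{1-\sigma_y}{\sigma_{zz}-\sigma_z}\le C(a_0)\,\frac ba\,(1-\sigma_y).
$$

Suppose $b\to0$. Along a subsequence, either $b/a\to0$, or $a\to0$ and so $\sigma_y\to1$. In both cases $\theta_y\to0$, which is impossible in a fixed trap. So $a$ and $b$ are bounded below. Again $a\to\infty$ as $\gamma\to0$, and $a\to0$ as $\gamma\to\infty$.

Finally, $\sigma\to0$ almost everywhere as $a\to\infty$, and $\sigma\to1$ almost everywhere as $a\to0$. Dominated convergence gives the same limits for $\lambda_{\min}$ and $\lambda_{\max}$, and hence for $\tau_c$.

## Appendix B: The zero mode of a marginal solution

We prove that the null space is one-dimensional and establish Eq. (11). By Section II B, all $H_{ij}$ and $W_i$ are positive, and every null vector has the form $h=\sum_ih_iX_i$ with $Hh=0$. Summing the rows gives $\sum_iW_ih_i=0$. Put

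$$
h_+=h_x+h_y+h_z=3\langle h\rangle,\qquad \alpha=h_x-h_z,\qquad \beta=h_y-h_z .
$$

Let $\mathbb E$ be the standard Gaussian average over $\boldsymbol\xi\in\mathbb R^3$. On functions homogeneous of degree $d$ in $X,Y,Z$, it equals $(2d+1)!!\,\langle\cdot\rangle$. Thus

$$
\mathbb E[whX_i]=\mathbb E[wh^2]=\mathbb E[wh^2(X+Y+Z)]=0 .
$$

Integration by parts gives

$$
\mathbb E[X\Psi]=\mathbb E[\Psi]+2\,\mathbb E[X\partial_X\Psi], \tag{B1}
$$

and likewise for $Y$. Apply this to $\Psi=wh^2$, using $\partial_Xw=-\eta aZ/q^2$. The result is $\mathbb E[wh^2X]=-\eta\phi_x$ and $\mathbb E[wh^2Y]=-\eta\phi_y$, where

$$
\phi_x=2a\,\mathbb E[h^2XZ/q^2]>0,\qquad \phi_y=2b\,\mathbb E[h^2YZ/q^2]>0 .
$$

Since $h=h_z(X+Y+Z)+\alpha X+\beta Y$,

$$
\mathbb E[wh^3]=-\eta\,(\alpha\phi_x+\beta\phi_y). \tag{B2}
$$

### 1. $C_{\rm dd}<0$

By Eq. (10), $H_{xy}+H_{xz}<\frac23H_{xx}$, and likewise for $y$. The first two rows of $Hh=0$ then give $|h_x|,|h_y|<\frac23|h_z|$ for every nonzero null vector. The null space is therefore one-dimensional, and we set $h_z=1$. Then $\alpha,\beta<0$, and Eq. (B2) gives $\langle wh^3\rangle<0$.

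If $h_x$ or $h_y$ is positive, then $h_+>1/3$. Otherwise $W_z=W_x|h_x|+W_y|h_y|$ with $W_x,W_y>W_z$. So $|h_x|+|h_y|<1$, and again $h_+>0$.

### 2. $C_{\rm dd}>0$

Take $a\ge b$. By Eq. (7),

$$
W_y-W_x=I[c_y-c_x],\qquad H_{yy}-3H_{xy}=3I[c_y(c_y-c_x)]\ge0 .
$$

Since $c_y-c_x=(a-b)\,s\,c_xc_y$, the second quantity exceeds the first by

$$
\frac{a-b}{2}\int_0^\infty s\,c_y^3\,(3c_y-1)\left(\frac{c_xc_z}{c_y}\right)^{3/2}ds .
$$

The function $s\,c_y^3(3c_y-1)$ changes sign once, from positive to negative. Its integral is $b^{-2}(\frac36-\frac12)=0$. The remaining factor is decreasing in $s$, so the displayed integral is nonnegative. Thus $W_y-W_x\le H_{yy}-3H_{xy}$. With $H_{xy}<W_x$, this gives

$$
H_{xy}W_y\le H_{xy}W_x+W_x(H_{yy}-3H_{xy})<H_{yy}W_x . \tag{B3}
$$

*The null space is one-dimensional.* If $h_z=0$, then $H_{xy}h_x+H_{yy}h_y=0$ and $W_xh_x+W_yh_y=0$. By Eq. (B3), $h=0$. We may therefore set $h_z=-1$.

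*Signs of $\alpha$ and $\beta$.* The first two rows become

$$
H_{xx}\alpha+H_{xy}\beta=5W_x,\qquad H_{xy}\alpha+H_{yy}\beta=5W_y .
$$

Eliminating $\beta$ gives

$$
(H_{xx}H_{yy}-H_{xy}^2)\,\alpha=5(H_{yy}W_x-H_{xy}W_y)>0,
$$

so $\alpha>0$. If $\beta<0$, the second row and $H_{yy}\ge3H_{xy}$ give $\alpha>3|\beta|$. In all cases $a\alpha+b\beta>0$.

*The mean is positive.* We have $0=\mathbb E[whq]=\mathbb E[(Z-\tau q)h]$ and $\mathbb E[X_ih]=h_++2h_i$. Therefore

$$
(h_+-2)\,\big[1-\tau(a+b+1)\big]=2\tau\,(a\alpha+b\beta).
$$

The square bracket equals $\mathbb E[wq]=aW_x+bW_y+W_z>0$. Also $\tau=\lambda_{\min}>0$. Hence $h_+>2$.

*The cubic term is negative.* If $\beta\ge0$, this follows at once from Eq. (B2). Suppose $\beta<0$. Then $h_y<0$ and $h_z<0$, so $\sum_iW_ih_i=0$ gives $h_x>0$.

Put $J=\mathbb E[hXYZ/q^2]$. Applying Eq. (B1) once in $X$ and once in $Y$ gives

$$
\mathbb E[whXY]=2h_xH_{xy}-2aJ=2h_yH_{xy}-2bJ .
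$$

Eliminating $J$,

$$
(a-b)\,\mathbb E[whXY]=2(ah_y-bh_x)H_{xy}<0 .
$$

So $a>b$ and $\mathbb E[whXY]<0$.

Equation (B1) also implies $\mathbb E[(X-Y)\Psi]=2\,\mathbb E[XY(\partial_X-\partial_Y)\Psi]$. With $\Psi=wh^2$ this reads

$$
\phi_y-\phi_x=4(h_x-h_y)\,\mathbb E[whXY]-2(a-b)\,\mathbb E[h^2XYZ/q^2]<0 .
$$

Since $\alpha>|\beta|$, we conclude that $\alpha\phi_x+\beta\phi_y>0$. Equation (B2) gives $\langle wh^3\rangle<0$.

## Appendix C: Tilted ellipsoids are not stable

Let $M$ be a general positive definite matrix and $\mathbf e=\hat{\mathbf z}$. Define

$$
G=(M+s)^{-1},\qquad D_s=\det(M+s)^{-1/2},\qquad \psi=\mathbf e^TG\mathbf e .
$$

The Gaussian representation used for Eq. (7) gives

$$
\eta F=\frac12\int_0^\infty D_s\,\psi\,ds-\tau D .
$$

At a static solution, $\nabla_MF$ is proportional to $\operatorname{diag}(\omega_i^2)$ and so has $\mathbf e$ as an eigenvector. Differentiating, we find that

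$$
\frac32\int_0^\infty D_s\,\psi\,G\mathbf e\,ds-\tau DM^{-1}\mathbf e
$$

must be parallel to $\mathbf e$.

Choose an eigenbasis of $M$ in which $\mathbf e$ has at most one nonzero component in each eigenspace. Write $M_i$ and $G_i$ for the eigenvalues of $M$ and $G$. Suppose $e_ie_j\ne0$ with $i\ne j$. Divide the two components by $e_i$ and $e_j$, subtract, and divide by $M_j-M_i$. This gives

$$
\frac32\int_0^\infty D_s\,\psi\,G_iG_j\,ds=\frac{\tau D}{M_iM_j}. \tag{C1}
$$

Now take a symmetric variation $\delta M=S$ with zero diagonal in this basis, and with $S_{ij}=0$ unless $e_ie_j\ne0$. Along it,

$$
D_s'=0,\qquad D_s''=D_s\sum_{i<j}S_{ij}^2G_iG_j,\qquad \psi''=2\,\mathbf e^TGSGSG\,\mathbf e .
$$

Use Eq. (C1) to eliminate $\tau$, and put $v_1=S_{23}e_1$, $v_2=S_{13}e_2$, $v_3=S_{12}e_3$. Then

$$
\begin{aligned}
\eta F''&=\int_0^\infty D_s\Big[\mathbf e^TGSGSG\,\mathbf e-\psi\sum_{i<j}S_{ij}^2G_iG_j\Big]ds\\
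&=\big[2(v_1v_2+v_2v_3+v_3v_1)-v_1^2-v_2^2-v_3^2\big]\int_0^\infty D_s\,G_1G_2G_3\,ds .
\end{aligned}
$$

If exactly two components of $\mathbf e$ are nonzero, there is a nonzero $S$ with all $v_i=0$, and so $F''=0$. If all three are nonzero, the $v_i$ are arbitrary and the form is indefinite. In neither case is the solution stable.

So $\mathbf e$ is an eigenvector of $M$. Then $\nabla_MF$ is diagonal in the eigenbasis of $M$, which must therefore be a set of trap axes. For $\omega_x\ne\omega_y$ this means that $M$ is diagonal. For $\omega_x=\omega_y$, apply the uniqueness result of Section II C in that basis. It gives two equal transverse radii, so $M$ is again diagonal.

## References

[1] A. Griesmaier *et al.*, Phys. Rev. Lett. **94**, 160401 (2005).

[2] L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).

[3] T. Koch *et al.*, Nat. Phys. **4**, 218 (2008).

[4] T. Lahaye *et al.*, Phys. Rev. Lett. **101**, 080401 (2008).

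[5] S. Giovanazzi, A. Görlitz and T. Pfau, Phys. Rev. Lett. **89**, 130401 (2002).

[6] D. H. J. O'Dell, S. Giovanazzi and C. Eberlein, Phys. Rev. Lett. **92**, 250401 (2004).

[7] C. Eberlein, S. Giovanazzi and D. H. J. O'Dell, Phys. Rev. A **71**, 033618 (2005).

[8] L. Santos, G. V. Shlyapnikov, P. Zoller and M. Lewenstein, Phys. Rev. Lett. **85**, 1791 (2000); S. Yi and L. You, Phys. Rev. A **63**, 053607 (2001).

[9] K. Góral and L. Santos, Phys. Rev. A **66**, 023613 (2002).

[10] R. M. W. van Bijnen, N. G. Parker, S. J. J. M. F. Kokkelmans, A. M. Martin and D. H. J. O'Dell, arXiv:1003.0371.

[11] I. Sapina, T. Dahm and N. Schopohl, arXiv:1006.4734.

[12] A. R. P. Lima and A. Pelster, arXiv:1111.0900.

[13] P. Köberle, H. Cartarius, T. Fabčič, J. Main and G. Wunner, arXiv:0802.4055.

[14] R. Gutöhrlein, J. Main, H. Cartarius and G. Wunner, arXiv:1302.5615; A. D. Martin and P. B. Blakie, arXiv:1209.3839.

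[15] J. Mateu, M. G. Mora, L. Rondi, L. Scardia and J. Verdera, arXiv:2210.06797; J. A. Carrillo and R. Shu, arXiv:2206.14054; R. L. Frank *et al.*, arXiv:2504.11644.

[16] S. Chandrasekhar, *Ellipsoidal Figures of Equilibrium* (Yale University Press, 1969), Ch. 3.

[17] S. Sinha and Y. Castin, Phys. Rev. Lett. **87**, 190402 (2001).

[18] Y. Colin de Verdière and J. Vidal, arXiv:2305.01369.

[19] A. J. E. M. Janssen, arXiv:1510.04837.

[20] *NIST Digital Library of Mathematical Functions*, §10.22.
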